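# One signal decides: the detection threshold for sparse signals under arbitrary Gaussian dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when randomly located sparse signals can be detected in Gaussian noise with an arbitrary known covariance matrix. The main result is an inequality with universal constants, valid in every dimension and for every signal distribution: adding $k$ independent signals moves Gaussian noise in total variation by order $\min(1,k\delta)$, where $\delta$ is the distance produced by one signal. We construct a test that attains this threshold without knowing $k$. This gives the detection boundary with no decay, sparsity or incoherence assumption. We also prove, for all correlation matrices, Hall and Jin's principle that independent noise is the hardest case, and we compute the boundary for stationary noise with any spectral density.

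## 1. Introduction

### 1.1 The problem and previous results

We observe $X\sim N(\mu,\Sigma)$ in $\mathbb R^n$, where $\Sigma$ is known and positive definite. Put $\Omega=\Sigma^{-1}$. Under the null hypothesis $\mu=0$. Under the alternative, $k$ coordinates are chosen uniformly without replacement and receive independent amplitudes with law $F$.

The *risk* of a test is the sum of its two error probabilities. A sequence of tests is *consistent* if the risk tends to $0$, and *powerless* if its lower limit is at least $1$. The standard calibration is
$$k=\lfloor n^{1-\beta}\rfloor,\quad \tfrac12<\beta<1,\qquad \tau=\sqrt{2r\log n},\tag{1}$$
where $F$ is the point mass at $\tau$ (*positive signals*) or is uniform on $\pm\tau$ (*random signs*).

For $\Sigma=I$, Ingster [9] found the detection boundary $\beta=\beta_0(r)$, where
$$\beta_0(r)=\begin{cases}\frac12+r,&0<r\le\frac14,\\ 2\sqrt r-r,&\frac14\le r\le1,\\ 1,&r\ge1.\end{cases}$$
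Donoho and Jin [3] showed that higher criticism attains it. Hall and Jin [6] showed that higher criticism can be far from optimal under strong dependence. This raises the question of what the true boundary is, and which test attains it. The best previous answers I know are the following.

- Hall and Jin [7] introduced innovated higher criticism. They proved upper and lower bounds under polynomial off-diagonal decay. Their bounds match in several Toeplitz models, including a case of the model in [6]. They also argued that independence is the hardest case, and proved this under decay conditions.
- The boundary is known for sparse $\Omega$ [11]. In regression it is known for low-coherence designs [2] and for certain random designs [10].
- Minimax rates, up to constant factors, are known for equicorrelation and related models [12, 13].
- For general priors on a Gaussian mean, Abdalla, Paouris and Vershynin [1] give a lower bound on the critical amplitude. It is tight up to a constant factor under a regularity condition.

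Each of these optimality results needs a structural assumption. We remove such assumptions.

### 1.2 The main theorems

Let $\pi$ be any probability measure on $\mathbb R^d$. Let $v_1,v_2,\dots$ be independent with law $\pi$, and put $S_k=v_1+\dots+v_k$. Let $G$ be an independent standard Gaussian vector, with law $\gamma$. Define
$$D_k=d_{TV}(G+S_k,G),\qquad\delta=D_1 .$$
The likelihood ratio for one signal is
$$\ell(y)=\int L_w(y)\,\pi(dw),\qquad L_w(y)=e^{\langle w,y\rangle-|w|^2/2}.$$
It is finite and convex, and $\delta=E(1-\ell(G))_+$. We exclude the trivial case $\delta=0$. The symbol $\lesssim$, and $O(\cdot)$ before Section 8, hide only universal constants.

**Theorem 1.** There is a universal $c>0$ such that, for all $d$, $\pi$ and $k$,
$$c\min(1,k\delta)\le D_k\le\min(1,k\delta).$$
If $\pi$ is symmetric, then also $1-D_k\lesssim(k\delta)^{-1/40}$. Conversely, for each $M$ there are $c_M>0$ and $k_M$ such that $1-D_k\ge c_M$ whenever $k\delta\le M$ and $k\ge k_M$.

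The lower bound comes from an explicit test. Given $\theta$, Section 3 constructs a truncated mean $m$ and a truncated second-moment matrix $Q\succeq0$ from $\pi$. The test accepts the null on the convex set
$$K_\theta=\bigl\{y:\ \ell(y)\le1+\theta\delta,\quad y^TQy-\operatorname{tr}Q\le\theta\|Q\|_F,\quad|\langle m,y\rangle|\le\theta|m|\bigr\}.$$
Put $q(H)=\sup_{|u|\le1}\pi\{v:\langle u,v\rangle>H\}$.

**Theorem 2.** Let $\theta$ exceed a universal constant. Then $\gamma(K_\theta)\ge1-4/\theta$, and for every $k$ with $k\delta\ge\theta^{40}$,
$$P(G+S_k\in K_\theta)\le O(1/\theta)+\min\bigl\{\tfrac78,\ k\,q(k\delta\theta^{-40})\bigr\}.\tag{2}$$
If $\pi$ is symmetric, the last term can be omitted.

Some such term is needed in general. On $\mathbb R$, let $v=1$ with probability $1-1/k$ and $v=1-k$ otherwise. Then $k\delta\to\infty$, but $P(S_k=0)\ge1/e$.

### 1.3 Consequences for sparse detection

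For the model of Section 1.1, define
$$\ell(X)=\frac1n\sum_{i=1}^n\int e^{t(\Omega X)_i-t^2\Omega_{ii}/2}F(dt),\qquad \delta=\delta(\Sigma,F)=E_{\mu=0}\,(1-\ell(X))_+ .$$

**Theorem 3 (every covariance).** Let $\Sigma$ and $F$ depend arbitrarily on $n$. Suppose $k\to\infty$ and $k=o(\sqrt n)$.

(a) All tests are powerless if and only if $k\delta\to0$.

(b) A consistent test exists only if $k\delta\to\infty$. This condition is sufficient if $F$ is symmetric. It is also sufficient if $F$ is supported in $[-A,A]$ with $A\max_i\Omega_{ii}^{1/2}=o(k\delta)$.

(c) In the calibration (1), take random signs, or positive signals with $\max_i\Omega_{ii}\le n^{o(1)}$. Put
$$b_n(r)=\frac{\log(n\delta)}{\log n}.$$
All tests are powerless if $\beta>\limsup b_n(r)$. A consistent test exists if $\beta<\liminf b_n(r)$. Moreover, one test depending on neither $\beta$ nor $r$ is consistent whenever $\beta<\liminf b_n(r')$ for some $r'<r$.

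The same statement and proof apply to regression $Y=M\mu+N(0,I)$ with an arbitrary design. Replace $\Omega$ by $M^TM$ and $\Omega X$ by $M^TY$.

The threshold is computable. By Lemma 1 below, $\operatorname{Var}(1-\ell)_+\lesssim\delta^2$ under the null. So a number of null simulations independent of $n$ and $\Sigma$ estimates $\delta$ to any fixed relative accuracy and confidence. Once $\delta,m,Q$ are known, evaluating the test in the calibration (1) takes order $n^2$ operations.

**Theorem 4 (independence is hardest).** Let $\Sigma$ be any positive definite correlation matrix. If $F$ is symmetric, or is a point mass at some $\tau\ge1$, then $\delta(\Sigma,F)\gtrsim\delta(I,F)$. In the calibration (1), with either sign convention, a consistent test exists for every sequence of such matrices whenever $\beta<\beta_0(r)$.

Section 8 evaluates the boundary explicitly for a large class of covariances. Throughout, the signal locations are random, as in [3, 7]; we make no claim about worst-case locations. Numerical constants and the exponent $40$ are not optimized.

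## 2. Two consequences of convexity

Write $\Phi,\phi$ for the standard normal distribution function and density, and let $Z\sim N(0,1)$. Ehrhard's inequality [4] states that, for closed convex sets $A,B$ of positive measure and $0<t<1$,
$$\Phi^{-1}\gamma(tA+(1-t)B)\ge t\,\Phi^{-1}\gamma(A)+(1-t)\,\Phi^{-1}\gamma(B).$$
The first lemma is in the spirit of Paouris and Valettas [14], and the second of Hargé [8].

**Lemma 1.** Let $T:\mathbb R^d\to\mathbb R$ be convex, with $ET(G)=0$ and $ET(G)_-=1$. Then $T(G)_-$ is stochastically dominated by $7\max(1,|Z|)$, and $P(|T(G)|\le s)\le8s$ for all $s>0$.

*Proof.* Let $\varphi(z)$ be the $\Phi(z)$-quantile of $T(G)$, so that $T(G)$ has the law of $\varphi(Z)$. Ehrhard's inequality for the sublevel sets of $T$ shows that the nondecreasing function $\varphi$ is convex. Jensen's inequality gives $\varphi(0)\le0$.

Put $h=-\varphi(-1)\ge0$. Since $h\Phi(-1)\le1$, we have $h\le7$. Monotonicity for $z\ge-1$, and convexity for $z\le-1$, give $\varphi(z)\ge-h\max(1,|z|)$. This proves the first claim, and it also gives $h\ge1/2$.

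For the second claim we may assume $s\le1/8$. Then $\{|\varphi|\le s\}=[z_1,z_2]$ with $z_1>-1$. Comparing slopes,
$$\frac{2s}{z_2-z_1}\ge\frac{h-s}{z_1+1},$$
so $z_2-z_1\le8s(z_1+1)$. Finally, $(z+1)\phi(z)\le1$ for all $z$. ∎

**Lemma 2.** For every closed convex $A$ there are $u$ with $|u|\le1$ and $c_A\in[0,1]$ such that, for all $w$,
$$\gamma(A-w)-\gamma(A)\le c_A\langle u,w\rangle+\langle u,w\rangle^2 .$$

*Proof.* We may assume $\gamma(A)=\Phi(a)\in(0,1)$. By Ehrhard's inequality, $w\mapsto\Phi^{-1}\gamma(A-w)$ is concave. Its gradient at $0$ is $u=E[G1_A(G)]/\phi(a)$. Half-spaces maximize $|E[G1_A(G)]|$ at given measure, so $|u|\le1$. Hence $\gamma(A-w)\le\Phi(a+\langle u,w\rangle)$. Apply Taylor's formula, with $c_A=\phi(a)$. ∎

## 3. Construction of the test

In Sections 3–5, $\theta$ is sufficiently large and $k\delta\ge\theta^{40}$. Put
$$\varepsilon=\theta^{-32},\qquad\nu=\pi/\delta,\qquad T=\frac{\ell-1}{\delta}=\int(L_w-1)\,\nu(dw).$$
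The function $T$ satisfies the hypotheses of Lemma 1.

Since $\pi$ need not have moments, we truncate it. The device resembles Nikishin–Maurey factorization, which Shamov [15] used for random Gaussian shifts. Choose a measurable $\chi:\mathbb R^d\to[0,1]$ minimizing
$$\frac12\Bigl\|\int ww^T\chi\,d\nu\Bigr\|_F^2+\varepsilon\int(1-\chi)\,d\nu ,$$
where the value is $+\infty$ if $\int|w|^2\chi\,d\nu=\infty$. This functional is convex, and it is lower semicontinuous on $L^2(\nu)$ by Fatou's lemma. A minimizer therefore exists by weak compactness. For finitely supported $\pi$ this is a convex quadratic program with one variable per atom.

Define
$$Q=\int ww^T\chi\,d\nu,\qquad m=\int w\chi\,d\nu,\qquad s=\|Q\|_F,\qquad\kappa=\int(1-\chi)\,d\nu .$$
Varying $\chi$ on bounded sets shows that, $\nu$-almost everywhere, $\chi(w)=1$ if $w^TQw<\varepsilon$ and $\chi(w)=0$ if $w^TQw>\varepsilon$. In particular $Q\ne0$, since $\delta>0$, and
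$$\int\min(\varepsilon,w^TQw)\,d\nu=s^2+\varepsilon\kappa.\tag{3}$$

Markov's and Chebyshev's inequalities give $\gamma(K_\theta^c)\le1/\theta+3/\theta^2\le4/\theta$. This is the first assertion of Theorem 2.

Next let
$$\mathcal Z=\{z:\ z^TQz\le2\theta s,\ |\langle m,z\rangle|\le2\theta|m|\}.$$
For fixed $z$, the variable $(G+z)^TQ(G+z)-\operatorname{tr}Q$ has mean $z^TQz$ and variance at most $2s^2+4s\,z^TQz$. Chebyshev's inequality, applied to this variable or to $\langle m,G+z\rangle$, gives $P(G+z\in K_\theta)\le10/\theta$ for $z\notin\mathcal Z$. Therefore
$$P(G+S_k\in K_\theta)\le\frac{10}\theta+P\bigl(S_k\in\mathcal Z,\ T(G+S_k)\le\theta\bigr).\tag{4}$$

We bound the last probability in three cases:

- **Case A:** $\max(s,\kappa)\ge\varepsilon$.
- **Case B:** $\max(s,\kappa)<\varepsilon$ and $|m|\ge3\varepsilon$.
- **Case C:** $\max(s,\kappa)<\varepsilon$ and $|m|<3\varepsilon$.

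## 4. Proof of Theorem 2 in Cases A and B

Here the linear and quadratic statistics suffice.

In Case A put $\xi=s^{-1/2}Q^{1/2}v$, where $v\sim\pi$, and $h(x)=1-e^{-|x|^2/2}\ge\frac13\min(1,|x|^2)$. By (3),
$$\int\min(1,w^TQw/s)\,d\nu\ge\frac{s^2+\varepsilon\kappa}{\max(s,\varepsilon)}\ge\varepsilon .$$

In Case B put $\xi=\langle m,v\rangle/|m|$ and $h=\sin$. Since $\sin x\ge x-x^2$, we have $Eh(\xi)/\delta\ge|m|-s-\kappa\ge\varepsilon$.

In both cases $\xi$ is the image of $v$ under a linear contraction. Also $h(0)=0$, and $|h|$, $|\nabla h|$ and $\|\nabla^2h\|_{op}$ are at most $1$. Moreover
$$kEh(\xi)\ge N:=k\delta\varepsilon/3\ge\theta^8/3 .$$
Let $\xi_i$ be the image of $v_i$. Then
$$P(S_k\in\mathcal Z)\le p:=P(|\xi_1+\dots+\xi_k|\le2\theta).$$
By (4) it suffices to bound $p$ by the right side of (2). We may assume $p>1/\theta$.

**The summands are nearly constant.** We use Esseen's argument [5] for the Kolmogorov–Rogozin inequality. Put $\zeta=(\xi_1-\xi_2)/(2\theta)$ and $D=\frac k2E\min(1,|\zeta|^2)$. Let $g$ be an independent standard Gaussian vector. If $D>0$, then
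$$\begin{aligned}
p&\lesssim Ee^{-|\sum\xi_i|^2/(8\theta^2)}\le E_g\exp\Bigl(-\frac k2E_\zeta[1-\cos\langle g,\zeta\rangle]\Bigr)\\
&\le\sup_{t>0}E\exp\Bigl(-D\,\frac{1-\cos tZ}{\min(1,t^2)}\Bigr)\lesssim D^{-1/2}.
\end{aligned}$$
The second inequality uses the Fourier representation of the Gaussian function and $|\varphi|^k\le e^{-k(1-|\varphi|^2)/2}$. The third is Jensen's inequality for the law of $\zeta$ weighted by $\min(1,|\zeta|^2)$. The last uses $P(1-\cos tZ\le x\min(1,t^2))\lesssim\sqrt x$, which holds because $tZ$ modulo $2\pi$ has density $O(1/\min(1,t))$.

Thus $D\lesssim\theta^2$, and so $kE\min(1,|\xi_1-\xi_2|^2)\lesssim\theta^4$. By Fubini's theorem there is a point $a$ such that
$$V:=E\min(1,|\xi-a|^2)\lesssim\theta^4/k .$$
If $\pi$ is symmetric we take $a=0$. This is allowed because $|\xi_1|\le\max_\pm|\xi_1\pm\xi_2|$.

Let $\hat\xi=\xi$ if $|\xi-a|\le1$, and $\hat\xi=a$ otherwise. Put $\bar\xi=E\hat\xi$. Then
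$$P(\hat\xi\ne\xi)\le V,\qquad E|\hat\xi-\bar\xi|^2\le V,\qquad|\hat\xi-\bar\xi|\le2 .$$
By Taylor's formula,
$$|Ef(\xi)-f(\bar\xi)|\le3V\quad\text{whenever }|f|\le1\text{ and }\|\nabla^2f\|_{op}\le1.\tag{5}$$
Taking $f=h$ gives $k|\bar\xi|\ge N-O(\theta^4)\ge N/2$.

If $\pi$ is symmetric, then $\bar\xi=0$, a contradiction. So $p\le1/\theta$ in that case. In general put $e=\bar\xi/|\bar\xi|$.

**The bound involving $q$.** Let $H=k\delta\theta^{-40}=3N\theta^{-8}$. Outside an event of probability $O(1/\theta)+kq(H)$, the following all hold:

- $\sum_i\langle e,\hat\xi_i\rangle\ge k|\bar\xi|-\theta^3$;
- at most $\theta^5$ indices have $\xi_i\ne\hat\xi_i$;
- $\langle e,\xi_i\rangle\ge-H$ for every $i$.

Since $k\ge\theta^{40}$, these imply
$$\sum_i\langle e,\xi_i\rangle\ge k|\bar\xi|-\theta^3-\theta^5(H+|\bar\xi|+2)\ge k|\bar\xi|/2>2\theta .$$
Hence $p\le O(1/\theta)+kq(H)$.

**The bound $7/8$.** Suppose $p>7/8$, and let $\varphi$ be the characteristic function of $\langle e,\xi\rangle$. For $0\le t\le1/(8\theta)$ we have $|\varphi(t)^k-1|\le2\theta t+\frac14\le\frac12$. By continuity from $t=0$, this forces $|\arg\varphi(t)|\le1/k$, and so $k\operatorname{Im}\varphi(t)\le1$.

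At $t=\min(1/(8\theta),1/|\bar\xi|)$, however, (5) gives
$$k\operatorname{Im}\varphi(t)\ge k\sin(t|\bar\xi|)-3kV\ge\tfrac12\min\bigl(N/(16\theta),k\bigr)-O(\theta^4)>1 .$$
This contradiction completes Cases A and B.

## 5. Proof of Theorem 2 in Case C

This is the main case. We split the signals into blocks. A likelihood comparison shows that one block already lifts $T$ to nearly $0$ or above. The gains from different blocks add, up to a constant factor, so $T$ becomes large whenever it starts out appreciably negative. Convexity then extends this conclusion to most starting points.

### 5.1 Two estimates

We have $\|Q\|_{op}\le\|Q\|_F\le\varepsilon$, $|m|\le3\varepsilon$ and $\kappa\le\varepsilon$. Note that $E[L_w(G)1_A(G)]=\gamma(A-w)$. Integrating Lemma 2 against $\chi\nu$ therefore gives
$$E[T(G)1_A(G)]\le|m|+\|Q\|_{op}+\kappa\le5\varepsilon\quad\text{for every closed convex }A.\tag{6}$$

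**Lemma 3.** For every $f\in L^2(\chi\nu)$,
$$E\Bigl|\int(L_w(G)-1)f(w)\chi(w)\,\nu(dw)\Bigr|\le8\|f\|_{L^2(\chi\nu)} .$$

*Proof.* It suffices to prove the bound with constant $4$ for $f\ge0$. The integral is then a convex function of $G$ with mean zero. Let $A$ be the closed convex set where it is nonpositive, and put $\Delta(w)=\gamma(A)-\gamma(A-w)$. The left side equals $2\int f\Delta\chi\,d\nu$.

By Lemma 2,
$$R(w):=\Delta(w)+c_A\langle u,w\rangle+\langle u,w\rangle^2\ge0 .$$
Since $\int\Delta\,d\nu=-E[T(G)1_A(G)]\le1$, we have $\int R\chi\,d\nu\le1+5\varepsilon\le2$. Also $\Delta\le1$, so $\Delta\le\min(1,R)+|\langle u,w\rangle|$. This upper bound has $L^2(\chi\nu)$-norm at most $\sqrt2+\sqrt\varepsilon\le2$. Apply Cauchy–Schwarz. ∎

### 5.2 Blocks

Put
$$\eta=\theta^{-2},\qquad J=\lceil\theta^3/\delta\rceil,\qquad B=\lceil7\theta^3\rceil,\qquad\Lambda=BJ\delta\le16\theta^6 .$$
Then $BJ\le k$. Split the first $BJ$ signals into $B$ blocks of length $J$, and let $x$ be the sum of the remaining signals.

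Independently *keep* each of the first $BJ$ signals $v_i$ with probability $\chi(v_i)$. Put $\tilde v_i=v_i$ if it is kept, and $\tilde v_i=0$ otherwise. Let $U_b$ be the sum of the $\tilde v_i$ in block $b$, and set
$$U=\sum_bU_b,\qquad z=x+U .$$
Then $P(z\ne S_k)\le\Lambda\varepsilon$.

We have $E\tilde v_i=\delta m$ and $E\tilde v_i\tilde v_i^T=\delta Q$. Hence, for $Y=U$ or $Y=U_b$,
$$EYY^T\preceq\Lambda Q+\Lambda^2mm^T,\qquad EY^TQY\lesssim\Lambda\varepsilon^2,\qquad E\langle m,Y\rangle^2\lesssim\Lambda\varepsilon^3.\tag{7}$$
In particular $U^TQU\le\varepsilon$ except with probability $O(\Lambda\varepsilon)$. On this event, $z\in\mathcal Z$ implies $x^TQx\le6\theta\varepsilon$.

The vector $x$ is independent of $G$ and of the blocks. By (4), it now suffices to fix $x$ with $x^TQx\le6\theta\varepsilon$ and prove
$$P(\mathcal A)\lesssim1/\theta,\qquad\text{where }\mathcal A=\{z\in\mathcal Z,\ T(G+z)\le\theta\}.\tag{8}$$

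Define
$$W=\{w:\ w^TQw\le\varepsilon,\ |\langle w,m\rangle|\le\sqrt\varepsilon,\ |\langle w,x\rangle|\le\tfrac12\},$$
$$\nu_0=1_W\chi\nu,\qquad T_0=\int(L_w-1)\,d\nu_0 .$$
The first condition in $W$ holds $\chi\nu$-almost everywhere. By Markov's inequality,
$$(\nu-\nu_0)(\mathbb R^d)\le\varepsilon+m^TQm/\varepsilon+4x^TQx\le30\theta\varepsilon=:\varepsilon_1.\tag{9}$$
Thus $T\ge T_0-\eta$ everywhere, and $E|T(G)-T_0(G)|\le2\varepsilon_1$.

For $a\in\{1,2\}$, define the nonnegative variable
$$\Gamma_a(y)=\int_{\langle w,y\rangle>a}L_w(G+y)\,\nu_0(dw).$$

### 5.3 The four steps

**Step 1: only large positive overlaps change $T$.** Fix $y$ with $y^TQy\le\varepsilon_1$ and $|\langle m,y\rangle|\le\varepsilon_1$. We claim that
$$E\,|T_0(G+y)-T(G)-\Gamma_a(y)|\lesssim\sqrt{\varepsilon_1}.\tag{10}$$
Let $\psi(t)=e^t1_{t\le a}-1$. Then $|\psi(t)|\lesssim|t|$ and $|\psi(t)-t|\lesssim t^2$. We have the identity
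$$T_0(G+y)-T_0(G)-\Gamma_a(y)=\int(L_w(G)-1)\psi(\langle w,y\rangle)\,d\nu_0+\int\psi(\langle w,y\rangle)\,d\nu_0 .$$
By Lemma 3, the first term has $L^1$-norm $O(\sqrt{y^TQy})$. The second equals
$$\langle m,y\rangle-\int_{W^c}\langle w,y\rangle\chi\,d\nu+O(y^TQy),$$
which is $O(\varepsilon_1)$ by (9) and Cauchy–Schwarz. This proves (10).

Every point of $\mathcal Z$ satisfies the hypotheses on $y$. By (7), so does $U_b$, except with probability $O(\Lambda\varepsilon)$. Both $z$ and $U_b$ are independent of $G$. Hence each of the following statements fails with probability $O(\sqrt{\varepsilon_1}/\eta+\Lambda\varepsilon)=O(\theta^{-13})$:
$$z\in\mathcal Z\ \Longrightarrow\ T(G+z)\ge T(G)+\Gamma_1(z)-2\eta,\tag{11}$$
$$\Gamma_2(U_b)\ge T_0(G+U_b)-T(G)-\eta.\tag{12}$$

**Step 2: one block lifts $T_0$ above $-\eta$.** Within block $b$, put $I_b=\sum_{i<j}\langle\tilde v_i,\tilde v_j\rangle$. Expand the square according to whether two pairs share two, one or no indices. This gives
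$$EI_b^2\le\Lambda^2\|Q\|_F^2+\Lambda^3m^TQm+\Lambda^4|m|^4\lesssim\Lambda^2\varepsilon^2 .$$
Let $\mathcal E_b$ be the event that every signal in the block is kept and lies in $W$, and that $I_b\ge-1$. By (9), $P(\mathcal E_b^c)\lesssim\Lambda\varepsilon_1$.

For any $w_1,\dots,w_J$,
$$L_{w_1+\dots+w_J}=e^{-\sum_{i<j}\langle w_i,w_j\rangle}\prod_iL_{w_i}.$$
Consequently the measure $P(\mathcal E_b,\ G+U_b\in\cdot\,)$ has $\gamma$-density at most
$$e\Bigl(\delta\int L_w\,d\nu_0\Bigr)^J\le e\,(1+\delta T_0)^J\le\exp(1+J\delta T_0).$$
On $\{T_0\le-\eta\}$ this is at most $e^{1-\theta}$. So, except with probability $e^{1-\theta}+O(\Lambda\varepsilon_1)=O(\theta^{-25})$,
$$T_0(G+U_b)>-\eta.\tag{13}$$

**Step 3: the gains add.** Put
$$R_b=\Bigl\{w:\sum_{b'\ne b}|\langle w,U_{b'}\rangle|\le\tfrac12\Bigr\}.$$
For $w\in W$, (7) gives $E\langle w,U_{b'}\rangle^2\le2\Lambda^2\varepsilon$. Therefore
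$$P(w\notin R_b)\lesssim B\Lambda\sqrt\varepsilon\lesssim\theta^{-7}.$$
The set $R_b$ is independent of $(G,U_b)$. Condition on this pair and apply Markov's inequality. Except with probability $O(\theta^{-7})$, the set $R_b$ carries at least half of the integral defining $\Gamma_2(U_b)$.

The sets $R_b\cap\{w\in W:\langle w,U_b\rangle>2\}$ are disjoint. On the $b$th set, $|\langle w,z-U_b\rangle|\le1$. Hence $\langle w,z\rangle>1$ and $L_w(G+z)\ge e^{-1}L_w(G+U_b)$ there. So, except with probability $O(B\theta^{-7})$,
$$\Gamma_1(z)\ge\frac16\sum_b\Gamma_2(U_b).\tag{14}$$

By a union bound, (11)–(14) hold for all $b$ outside an event of probability $O(\theta^{-4})$. Suppose that they hold, that $z\in\mathcal Z$, and that $t:=-T(G)\ge3\eta$. By (12) and (13), $\Gamma_2(U_b)\ge t-2\eta\ge t/3$. By (11) and (14),
$$T(G+z)\ge t\Bigl(\frac B{18}-1\Bigr)-2\eta\ge\eta\Bigl(\frac B6-5\Bigr)>\theta .$$
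We conclude that
$$P\bigl(\mathcal A,\ T(G)\le-3\eta\bigr)\lesssim\theta^{-4}.\tag{15}$$

**Step 4: the remaining starting points.** By (15), Lemma 1 and Cauchy–Schwarz,
$$E[T(G)_-1_{\mathcal A}]\le3\eta+O(\theta^{-2})\lesssim\theta^{-2}.$$
Given $z$, the event $\mathcal A$ says that $G$ lies in a closed convex set, possibly empty. So (6) gives $E[T(G)1_{\mathcal A}]\le5\varepsilon$. Since $|T|=T+2T_-$, it follows that $E[|T(G)|1_{\mathcal A}]\lesssim\theta^{-2}$. Using Lemma 1 once more,
$$P(\mathcal A)\le P(|T(G)|\le1/\theta)+\theta\,E[|T(G)|1_{\mathcal A}]\lesssim1/\theta .$$
This proves (8), and with it Theorem 2. ∎

## 6. Proofs of Theorems 1 and 3

**Proof of Theorem 1.** Convolution contracts total variation. The triangle inequality therefore gives $D_{j+k}\le D_j+D_k$, and hence the upper bound.

Theorem 2 with a large fixed $\theta$ gives a universal $N_0$ such that $D_j\ge1/16$ whenever $j\delta\ge N_0$. For arbitrary $k$, put $t=\lceil N_0/(k\delta)\rceil$. Then $tD_k\ge D_{tk}\ge1/16$, which is the lower bound. For the symmetric assertion, take $\theta=(k\delta)^{1/40}$; the assertion is trivial when this number is bounded.

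For the last assertion, let $P_j$ be the law of $G+S_j$, and suppose $0<a\le1/(2\delta)$. Then
$$P_1\ge(1-a\delta)\gamma-\rho,\qquad\text{where }\rho=\delta\,(T_--a)_+\,\gamma .$$
Convolving repeatedly with $\pi$ gives $P_k\ge(1-a\delta)^k\gamma-\rho_k$, where $\rho_k\ge0$ has mass at most $k\rho(\mathbb R^d)$. If $k\delta\le M$, it follows that
$$1-D_k\ge e^{-2aM}-M\,E(T(G)_--a)_+ .$$
By Lemma 1, the expectation is $O(e^{-a^2/98})$ for $a\ge7$. Choose $a=a(M)$ so large that the right side is at least $\frac12e^{-2aM}$. This choice is admissible once $k\ge2aM$. ∎

**Proof of Theorem 3.** Pass to $\Sigma^{-1/2}X$. Let $\pi$ be the law of a uniformly chosen column of $\Sigma^{-1/2}$, multiplied by an independent amplitude with law $F$. Then $\ell$ and $\delta$ are as in Section 1.3.

The sum $S_k$ corresponds to sampling the locations with replacement. A repetition has probability at most $k^2/n\to0$. So the two sampling schemes give asymptotically the same risk for every test, and the optimal risk is $1-D_k+o(1)$.

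Theorem 1 now gives (a), and also necessity and the symmetric case in (b). For the remaining case of (b), let $\theta\to\infty$ so slowly that
$$k\delta\theta^{-40}\ge\max\bigl(1,A\max_i\Omega_{ii}^{1/2}\bigr).$$
The last term in (2) then vanishes.

The first two claims in (c) follow because $k\delta\sim n^{b_n(r)-\beta}$.

Adaptation uses two monotonicity properties. First, $\delta$ is nondecreasing in the amplitude, because one can add noise and rescale. Second, convexity of $K_\theta$ gives, for $\lambda\ge1$,
$$P(G+\lambda S_k\in K_\theta)\le P(G\notin K_\theta)+P(G+S_k\in K_\theta).$$
Take $\theta=\log n$ and $t=\lfloor(\log n)^{1/4}\rfloor$. Run the test for each strength in $\{1/t,2/t,\dots,t\}$, and reject if any of these tests rejects. The type I error is at most $4t^2/\theta\to0$. For large $n$ some grid point lies in $[r',r]$. By the two monotonicity properties and Theorem 2, its test has power tending to $1$. ∎

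## 7. Independence is hardest

We use two classical inequalities.

- Šidák's inequality [16]: every centered Gaussian vector $Y$ satisfies $P(|Y_i|\le c_i\text{ for all }i)\ge\prod_iP(|Y_i|\le c_i)$.
- The Marcinkiewicz–Zygmund inequality: independent centered variables satisfy $E|\sum Y_i|\asymp E(\sum Y_i^2)^{1/2}$, with universal constants.

For any $F$, put $e_\sigma(z)=\int\cosh(\sigma tz)e^{-\sigma^2t^2/2}F(dt)$.

**Lemma 4.** Let $0\le\sigma_i\le\Omega_{ii}^{1/2}$, and let $Z_1,\dots,Z_n$ be independent standard normal variables. Then
$$n\,\delta(\Sigma,F)\gtrsim E\Bigl|\sum_i(e_{\sigma_i}(Z_i)-1)\Bigr| .$$

*Proof.* Symmetrizing $F$ replaces $\ell(X)$ by $(\ell(X)+\ell(-X))/2$. This cannot increase $\delta=\frac12E|\ell-1|$, so we may assume that $F$ is symmetric. Then
$$\ell=\frac1n\sum_ie_{\sqrt{\Omega_{ii}}}(Y_i),\qquad Y_i=(\Omega X)_i/\Omega_{ii}^{1/2},$$
and under the null each $Y_i$ is standard normal.

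Each function $\exp(-e_\sigma/(n\delta))$ is a mixture of indicators of symmetric intervals. By Šidák's inequality, making the $Y_i$ independent cannot increase $Ee^{-\ell/\delta}$. Nor can lowering each index $\Omega_{ii}^{1/2}$ to $\sigma_i$. This follows from Jensen's inequality, because $e_\sigma(Z)=E[e_{\sigma'}(Z')\mid Z]$ when $Z,Z'$ are standard jointly normal with correlation $\sigma/\sigma'$.

Put $\ell'=n^{-1}\sum_ie_{\sigma_i}(Z_i)$. By the above and Lemma 1,
$$\frac{E(1-\ell')_+}{\delta}\le Ee^{(1-\ell')/\delta}\le Ee^{(1-\ell)/\delta}\lesssim1 .$$
Since $E\ell'=1$, this is the claim. ∎

In the calibration (1), Lemma 4 gives the following for either sign convention and any fixed $\omega>0$:
$$\text{if at least half of the }\Omega_{ii}\text{ are at least }\omega,\text{ then }n\delta\ge n^{\beta_0(\omega r)-o(1)}.\tag{16}$$

To see this, put $x=\min(\omega r,1)$. Take $\sigma_i^2=x/r$ on those indices and $\sigma_i=0$ elsewhere. Fix $y$ with $x/4<y<\min(4x,1)$. With probability tending to $1$, at least $n^{1-y-o(1)}$ of the corresponding $Z_i$ exceed $\sqrt{2y\log n}$. Each of these has $e_{\sigma_i}(Z_i)\ge\frac12n^{2\sqrt{xy}-x}$. The Marcinkiewicz–Zygmund inequality gives
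$$n\delta\ge n^{(1-y)/2+2\sqrt{xy}-x-o(1)}.$$
Letting $y\uparrow\min(4x,1)$ proves (16).

**Proof of Theorem 4.** A correlation matrix has $\Omega_{ii}\ge1$. For symmetric $F$, apply Lemma 4 with $\sigma_i=1$.

Now let $F$ be the point mass at $\tau\ge1$, and put $M=E(\sum_i(e_1(Z_i)-1)^2)^{1/2}$. Lemma 4 gives $n\delta(\Sigma,F)\gtrsim M$. Also $M\ge\sqrt n\,E|e_1(Z)-1|\gtrsim\sqrt n$, because the last expectation is nondecreasing in $\tau$ by the same Jensen argument.

When $\Sigma=I$, the even part of $n(\ell-1)$ has $L^1$-norm $O(M)$. The odd part is $\sum_i\sinh(\tau Z_i)e^{-\tau^2/2}$. Given the $|Z_i|$, its terms have independent symmetric signs and absolute values at most $|e_1(Z_i)-1|+1$. So its $L^1$-norm is at most $M+\sqrt n$. Hence $n\delta(I,F)\lesssim M$, as required.

Finally, suppose $\beta<\beta_0(r)$. Choose $\eta>0$ with $\beta<\beta_0(r/(1+\eta))$, and add independent $N(0,\eta I)$ noise to the data. The new precision matrix has diagonal entries in $[1/(1+\eta),1/\eta]$. Apply (16) and Theorem 3(c). ∎

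## 8. Explicit boundaries

In this section the signals are positive and calibrated as in (1). Constants in $O(\cdot)$ may depend on fixed model parameters.

**Theorem 5.** Suppose that:

- the $\Omega_{ii}$ are bounded away from $0$;
- $\max_i\Omega_{ii}\le\omega+o(1)$, and at least half of the $\Omega_{ii}$ are at least $\omega-o(1)$;
- for each $\eta>0$, at most $n^{1+o(1)}$ entries of $\Omega$ exceed $\eta$ in absolute value.

Then
$$n\delta=n^{o(1)}\max\Bigl\{n^{\beta_0(\omega r)},\ \|\Omega\|_F,\ (\mathbf 1^T\Omega\mathbf 1)^{1/2}\Bigr\}.$$

We use Nelson's hypercontractive inequality in two forms. For $0<\eta<1$, the normalized Hermite coefficients of $h$ satisfy $\sum_j\eta^j\hat h(j)^2\le\|h\|_{1+\eta}^2$. For $p\ge2$, a polynomial $P$ of degree at most $2$ satisfies $\|P\|_p\le p\|P\|_2$. All norms are Gaussian.

*Proof. Lower bound.* The first term is covered by (16). In particular $\delta\ge1/n$ for large $n$. Also $\|\ell\|_2\le n^{O(1)}$, since $|v|^2=O(\log n)$.

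Take $p=\log n$. For a centered polynomial $P$ of degree at most $2$, Hölder's inequality gives
$$|EP(G+v)|=|E[(\ell-1)P]|\le\|\ell-1\|_1^{1-2/p}\|\ell-1\|_2^{2/p}\|P\|_p=O(\delta\log n)\|P\|_2 .$$
Taking $P(y)=\langle u,y\rangle$ and $P(y)=y^TAy-\operatorname{tr}A$ shows that both
$$|Ev|=\frac\tau n(\mathbf 1^T\Omega\mathbf 1)^{1/2}\qquad\text{and}\qquad\|Evv^T\|_F=\frac{\tau^2}n\|\Omega\|_F$$
are $O(\delta\log n)$.

*Upper bound.* Since $\delta\le1$, we may assume $x=\omega r<1$. Put
$$t=\sqrt{2\log n},\qquad\sigma_i=\tau\Omega_{ii}^{1/2},\qquad L_i(z)=e^{\sigma_iz-\sigma_i^2/2}.$$
Write $L_i-1=\sigma_iz+g_i+g_i'$. Here $g_i$ and $g_i'$ are the projections of $L_i1_{z\le t}$ and $L_i1_{z>t}$ onto Hermite degrees at least $2$. Gaussian tail bounds give
$$\|g_i'\|_1\le3E[ZL_i(Z)1_{Z>t}]\le n^{-(1-\sqrt x)^2+o(1)}\le n^{\beta_0(x)-1+o(1)},$$
$$\|g_i\|_2^2\le e^{\sigma_i^2}\Phi(t-2\sigma_i)\le n^{2\beta_0(x)-1+o(1)}.$$

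Let $Y_i=(\Omega X)_i/\Omega_{ii}^{1/2}$ under the null, with correlations $\rho_{ij}$. The linear term $\sum_i\sigma_iY_i$ has variance $\tau^2\mathbf 1^T\Omega\mathbf 1$. If $|\rho_{ij}|\le\eta$, then Cauchy–Schwarz and hypercontractivity give
$$|Eg_i(Y_i)g_j(Y_j)|=\Bigl|\sum_{l\ge2}\rho_{ij}^l\,\hat g_i(l)\hat g_j(l)\Bigr|\le\frac{\rho_{ij}^2}{\eta^2}\|L_i\|_{1+\eta}\|L_j\|_{1+\eta}\le\rho_{ij}^2\,n^{2\eta x+o(1)}.$$
There are at most $n^{1+o(1)}$ other pairs. Therefore
$$\operatorname{Var}\sum_ig_i(Y_i)\le n^{2\eta x+o(1)}\|\Omega\|_F^2+n^{2\beta_0(x)+o(1)}.$$
Add the three contributions to $E|\sum_i(L_i(Y_i)-1)|=2n\delta$, and let $\eta\downarrow0$. ∎

For $g\ge0$ on $[-\pi,\pi]$, let $\mathsf T_n(g)$ be the matrix with entries $\frac1{2\pi}\int e^{i(j-l)u}g(u)\,du$.

**Corollary 6 (stationary noise).** Let $\Sigma=\mathsf T_n(f)$ for a fixed nonzero spectral density $f$, and put $\omega=\frac1{2\pi}\int du/f(u)$.

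(a) If $\omega<\infty$, the formula of Theorem 5 holds.

(b) If $1/f$ is bounded, the boundary is $\beta=\beta_0(\omega r)$. No smoothness or upper bound on $f$ is needed.

(c) If $\omega=\infty$, a consistent test exists for all $r>0$ and $\frac12<\beta<1$.

(d) Let $f(u)=|1-e^{iu}|^{2h}$ with $0<h<\frac12$. Then the boundary is $\beta=\max\{\beta_0(\omega r),\frac12+h\}$. Thus the critical strength jumps from $0$ to a positive value at $\beta=\frac12+h$.

*Proof.* (a) Work in $L^2(f\,du/2\pi)$. Put $e_j=e^{iju}$ and $e_j^*=e_j/f$. Let $\Pi_n$ be the projection onto the span of $e_1,\dots,e_n$. The vectors $\Pi_ne_j^*$ form the dual basis of this span, so $\Omega$ is their Gram matrix. Hence
$$\Omega\preceq\mathsf T_n(1/f),\qquad1/\Sigma_{11}\le\Omega_{jj}\le\omega.\tag{17}$$
By density of trigonometric polynomials and shift invariance, $\|e_j^*-\Pi_ne_j^*\|\to0$ as $\min(j,n-j)\to\infty$. By the Riemann–Lebesgue lemma, $\langle e_j^*,e_l^*\rangle\to0$ as $|j-l|\to\infty$. So $\Omega_{jj}\to\omega$ away from the ends, and only $O(n)$ entries exceed any fixed $\eta$ in absolute value.

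(b) By (17), $\|\Omega\|_{op}=O(1)$. The last two terms in Theorem 5 are therefore $O(\sqrt n)$.

(c) Add white noise of variance $\eta$ and apply (b). As $\eta\downarrow0$, we have $\int du/(f+\eta)\to\infty$.

(d) By Cauchy–Schwarz and (17),
$$\frac{n^2}{\mathbf 1^T\mathsf T_n(f)\mathbf 1}\le\mathbf 1^T\Omega\mathbf 1\le\mathbf 1^T\mathsf T_n(1/f)\mathbf 1 .$$
Integration against the Fejér kernel shows that both bounds have order $n^{1+2h}$. The Fourier coefficients of $1/f$ are $O((1+|j|)^{2h-1})$. So $\|\Omega\|_F^2\le\|\mathsf T_n(1/f)\|_F^2=O(n^{1+2h})$. ∎

We finish with the strong-dependence model of [6], a case of which is treated in [7, §7]. For $0<\alpha<1$, put
$$c_j=2j^\alpha-(j+1)^\alpha-(j-1)^\alpha,\qquad f_\alpha(u)=\sum_{j\ge1}c_j\frac{1-\cos ju}{1-\cos u},\qquad\omega_\alpha=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{du}{f_\alpha(u)} .$$

**Corollary 7.** Let $\Sigma_{jl}=(1-|j-l|^\alpha n^{-\alpha_0})_+$, with any $0<\alpha<1$ and $\alpha_0>0$. For signals of amplitude $n^{-\alpha_0/2}\sqrt{2r\log n}$, the detection boundary is $\beta=\beta_0(\omega_\alpha r)$.

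*Proof.* Multiply the data by $n^{\alpha_0/2}$, and let $\Sigma,\Omega$ now refer to the rescaled data. The autocovariance $(n^{\alpha_0}-|t|^\alpha)_+$ is convex for $t\ge0$. At integers it therefore equals $\sum_{j\ge1}c_{n,j}(j-|t|)_+$, where the $c_{n,j}\ge0$ are its second differences.

We have $\sum_jc_{n,j}=\sum_jc_j=1$, and $c_{n,j}=c_j$ for fixed $j$ and large $n$. So the spectral densities $f_n$ converge to $f_\alpha$ at every $u\ne0$. For large $n$ they satisfy $f_n\ge c_1>0$ and $|1-e^{iu}|^2f_n\le4$.

By (17) and dominated convergence, $\|\Omega\|_{op}\le1/c_1$ and $\max_j\Omega_{jj}\le\omega_\alpha+o(1)$. Also $\Omega_{jj}\ge1/2$, because adjacent differences have variance $2$.

It remains to bound most diagonal entries from below. We use $\Omega_{jj}=\max_a(2a_j-a^T\Sigma a)$. Let $P$ be a trigonometric polynomial with real coefficients and $P(0)=0$. Take for $a$ its coefficient sequence, shifted to $j$. For all but $O(1)$ indices $j$, dominated convergence gives
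$$\Omega_{jj}\ge\omega_\alpha-\frac1{2\pi}\int|P-1/f_\alpha|^2f_\alpha\,du-o(1).$$
Writing $P=(1-e^{iu})P_1$ shows that the integral can be made arbitrarily small, because trigonometric polynomials are dense in $L^2$ of the finite measure $|1-e^{iu}|^2f_\alpha\,du$.

Since $\|\Omega\|_{op}=O(1)$, only $O(n)$ entries exceed any fixed $\eta$ in absolute value. So Theorem 5 applies, and its last two terms are $O(\sqrt n)$. ∎
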